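# Kleene coalgebras of bounded width

Claude

*Autonomous unpublished manuscript*

**Abstract.** The general completeness proofs for coalgebraic regular expressions introduce fixed points with arbitrarily many variables. We show that these can be avoided. For every finitary functor, every theory of branching and every $k$, two equivalent closed expressions of width $k$ can be proved equal within width $k$. With $m$ free variables, width $k+m$ suffices. For non-deterministic, probabilistic and weighted star expressions no increase is needed. For guarded choice it is needed: we give a valid equation that does not follow from the axioms of Guarded Kleene Algebra with Tests. This refutes the completeness conjecture of Smolka et al.

## 1. Introduction

In [16], Silva, Bonsangue and Rutten derived a language of expressions, a Kleene theorem and a sound and complete axiomatization from each non-deterministic functor. Their approach has since been extended to weighted systems [15], to finitary functors [11, 4] and to branching described by an algebraic theory [14].

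In all of this work a system is a coalgebra for a functor $\mathcal G$, and two expressions are equivalent when they denote the same element of the final coalgebra. Completeness is proved by solving a finite coalgebra, with one fixed point variable for each state. A derivation may therefore pass through expressions with many more variables than the two being compared.

It is natural to ask whether this detour is necessary. Call the number of variables that a loop body may use its *width*. Loops of width one are Kleene stars and while loops, and already there the question is hard. For non-deterministic choice it is Milner's problem [10], solved by Grabmayer [6]. For if-then-else it is the completeness conjecture for Guarded Kleene Algebra with Tests (GKAT) [17].

This paper treats all widths and all types of system together. Its contributions are:

1. a completeness theorem for closed expressions of each width $k$, for every finitary functor and every theory of branching (Theorem 4.5), of which the known general theorem is the case $k=\infty$;
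2. completeness within width $k+m$ for expressions with $m$ free variables (Corollary 4.6), and within width one for non-deterministic, probabilistic and weighted star expressions (Theorem 5.1);
3. a proof that the axioms of GKAT are incomplete (Theorem 6.8), which shows that the bound $k+m$ is optimal for $k=m=1$.

**Organization of the paper.** Section 2 fixes notation. Section 3 introduces the expressions and relates them to finite systems. Section 4 gives the axioms and proves them complete. Sections 5 and 6 study free variables in width one, first positively and then negatively. Section 7 discusses related work.

## 2. Preliminaries

**Branching and guards.** Fix a signature $\Sigma$ of finitary *branching operations* and a set of equations between $\Sigma$-terms. Let $TX$ be the free algebra on $X$. The functor $T$ preserves injections.

Fix also a finitary functor $H$ on sets. By [1], there is a signature $\Gamma$ of *guards* such that $HX$ is the set of terms $\gamma(x_1,\dots,x_n)$ modulo a set of equations of the form $\gamma(\vec x)=\gamma'(\vec y)$. Our type of system is $\mathcal G=TH$.

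Taking $\Sigma$ empty gives every finitary functor, and so every functor of [16]. Taking $\Gamma$ to be a set of unary actions gives labelled transition systems when $T=\mathcal P_\omega$, and probabilistic systems when $T$ is the subdistribution monad.

An *algebra* is a $(\Sigma\cup\Gamma)$-algebra $Q$ satisfying both sets of equations. An element $t$ of $TX$ or $HTX$ has a value $t(u)\in Q$ for each $u\in Q^X$. We write $t[w]$ for the result of a substitution $w$. Variables on which $w$ is not specified are left alone.

**Systems.** A *system over* a finite set $X$ is a finite set $B$ of *nodes* with a map $\delta\colon B\to HT(B+X)$. A *solution at* $q\in Q^X$ is a map $u\in Q^B$ with $u(v)=\delta v(u,q)$ for all $v$. A *homomorphism* is a map $\pi$ with $\delta(\pi v)=(\delta v)[\pi]$.

If $C$ is a system over $X$ and $w\colon X\to T(C+Y)$, then substituting $w$ gives a system $C[w]$ over $Y$. Suppose that $C$ has exactly one solution $s(z)$ at each $z$. Then $z\mapsto s(z)$ and $u\mapsto w(u,q)$ are mutually inverse bijections
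$$\{z\in Q^X\mid z=w(s(z),q)\}\;\cong\;\{\text{solutions of }C[w]\text{ at }q\}.\tag{1}$$

**Behaviours.** For a finite set $V$, let $\Omega_V$ be the final coalgebra of $HT(-+V)$ [12], and put $\mathcal B_V=T(\Omega_V+V)$. This is an algebra, with guards interpreted through $H\mathcal B_V\cong\Omega_V$. The set $\mathcal B_\emptyset$ is the final $\mathcal G$-coalgebra.

Every system $B$ has exactly one solution in $\mathcal B_V$ at each $q$. Indeed, substituting $q$ makes $B+\Omega_V$ a coalgebra, and solutions correspond to its homomorphisms into $\Omega_V$.

**Graphs.** A *component* is a strongly connected component. Let $\pi$ be a surjective map of finite graphs that preserves edges and along which outgoing edges lift, and let $K$ be a component of its image. A bottom component $\tilde K$ of $\pi^{-1}K$ maps onto $K$. Moreover, every closed walk in $K$ has a power that lifts to a closed walk in $\tilde K$.

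## 3. A language of expressions of bounded width

Fix $k\in\{1,2,\dots,\infty\}$. We treat each loop as an operation symbol applied to its parameters, so that substitution never increases the width.

**Definition 3.1 (Expressions).** Expressions of width $k$ and $k$-loops are defined by simultaneous induction.

- A *$k$-loop* $\ell$ has a finite set $X$ of at most $k$ variables, a finite set $Y$ of parameters, and equations
$$x=t_x(g_1,\dots,g_n,Y)\qquad(x\in X).$$
The $t_x$ are $\Sigma$-terms. Each $g_i$ is an expression of width $k$ that begins with a guard and has all its variables in $X$. The loop provides a $Y$-ary operation symbol $\ell_x$ for each $x\in X$.
- An *expression of width $k$* is a term built from variables, symbols of $\Sigma\cup\Gamma$, and symbols of $k$-loops.

We write $\mathsf{Exp}_k(V)$ for the expressions of width $k$ with variables in $V$. Those in $\mathsf{Exp}_k(\emptyset)$ are *closed*.

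**Example 3.2.** Suppose that $g$ begins with a guard and has at most $k$ variables. Then $\mu x.\,g(x,\vec y)$ is given by the $k$-loop $x=g(x,\vec y\,')$, $\vec y\,'=\vec y$. When $\Sigma$ is empty, every $k$-loop reduces to such single equations by eliminating its variables in turn. We then have the syntax of [16, Section 6], restricted to $k$ variables and closed under substitution.

**Example 3.3.** With unary guards, an expression in one variable $v$ is a program. The variable stands for termination, and substitution is sequential composition. The $1$-loop $x=g(x)+v$ is the Kleene star of $g$. Replacing $+$ by if-then-else gives a while loop.

An algebra is *$k$-iterative* if the loop symbols can be interpreted so that $(\ell_x(q))_{x\in X}$ is the only solution of $\ell$ at $q$, for all $\ell$ and $q$. By induction there is at most one such interpretation.

Call an expression *safe* if it is closed or begins with a guard. The $g_i$ of a loop may be allowed to be any safe expressions in $X$, because closed ones can be passed as parameters. We use this freely.

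### 3.1. Expressions and nested systems

**Definition 3.4.** The *$k$-nested* systems over $X$ are generated by three rules.

- (N0) The empty system is nested.
- (N1) If $B$ is nested, so is $B+\{v\}$ with $\delta v\in HT(B+X)$.
- (N2) If $B$ is nested, $C$ is nested over a set $X'$ with $|X'|\le k$, and $w\colon X'\to T(B+C+X)$, then $B+C[w]$ is nested.

The *depth* of a construction is the number of nested uses of (N2).

Let $B$ be nested over $X$, let $B'$ be nested over $Y$, and let $w\colon Y\to T(B+X)$. Then $B+B'[w]$ is nested whatever the size of $Y$, since the steps that build $B'$ can be appended one at a time. In particular, disjoint unions of nested systems are nested.

**Lemma 3.5.** *For each $e\in\mathsf{Exp}_k(X)$ there are a $k$-nested system $B_e$ over $X$ and an element $\iota_e\in T(B_e+X)$ with the following property. If every $k$-nested system is uniquely solvable in $Q$ at all parameter values, then $Q$ is $k$-iterative and $e(q)=\iota_e(u,q)$, where $u$ solves $B_e$ at $q$.*

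*Proof.* We use induction on expressions and loops. A variable has the empty system. For a branching operation, take the disjoint union of the systems of the arguments and apply the operation to their elements $\iota$. For a guard, take the disjoint union and add one node by (N1). This node is $\iota_e$.

For a loop, let $C$ be the disjoint union of the $B_{g_i}$, and put $w(x)=t_x(\iota_{g_1},\dots,\iota_{g_n},Y)$. Then $C[w]$ is nested. By (1), the loop has exactly one solution at $q$, namely $w(u,q)$ where $u$ solves $C[w]$. To apply $\ell_x$ to arguments, append $C[w]$ to their systems and substitute their elements $\iota$ for $Y$. ∎

We need the converse in a stronger form, in which some nodes are frozen at constant values.

**Lemma 3.6.** *Let $Q$ be $k$-iterative, let $B$ be $k$-nested over $X$, and let $P\subseteq B$. Choose a closed expression $c_v$ for each $v\notin P$. There are safe $s_v\in\mathsf{Exp}_k(X)$, for $v\in B$, such that for every $q$ the map $s(q)$ is the only one that takes the values $c_v$ outside $P$ and satisfies the equations of the nodes in $P$.*

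*Proof.* We use induction on the construction of $B$. In (N1), take $s_v=\delta v(s,X)$ if $v\in P$, and $s_v=c_v$ otherwise.

In (N2), let $s^B$ and $s^C$ be given by induction. As in (1), the admissible maps on $C$ are exactly the maps $s^C(z)$ with
$$z=w(s^B(q),s^C(z),q).$$
This is a $k$-loop. It has exactly one solution, which is given by expressions in $q$. Substitute these into $s^C$. ∎

Taking $P=B$ shows that Lemma 3.5 applies to every $k$-iterative algebra.

### 3.2. Semantics and Kleene's theorem

By Lemma 3.5, $\mathcal B_V$ is $k$-iterative. For $e,f\in\mathsf{Exp}_k(V)$ we write $e\sim f$ if they have the same value in $\mathcal B_V$, with each variable denoting itself. For the functors of [16] this is bisimilarity. The usual Kleene theorem takes the following form.

**Theorem 3.7.** *Each state of a $\mathcal G$-coalgebra with $n$ states is denoted by a closed expression of width $n$. Each closed expression denotes a state of a finite $\mathcal G$-coalgebra.*

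*Proof.* A coalgebra $X\to THX$ is a loop without parameters. Its solution in $\mathcal B_\emptyset$ is the final homomorphism.

Conversely, write each $\delta v$ in $B_e$ as a guard applied to elements of $TB_e$. These finitely many elements, together with $\iota_e$, form a $\mathcal G$-coalgebra under $t\mapsto t[\delta]$. Evaluation in $\mathcal B_\emptyset$ is a homomorphism from it. ∎

## 4. An axiomatization for every width

**Definition 4.1.** The relation $\equiv_k$ is the least congruence on $\mathsf{Exp}_k(V)$ that contains all instances of the equations of $T$ and $H$ and satisfies, for every $k$-loop $\ell$,
$$\vec\ell(\vec e)\equiv_k\vec t\big(\vec g(\vec\ell(\vec e)),\vec e\big),\tag{FP}$$
$$\vec f\equiv_k\vec t\big(\vec g(\vec f),\vec e\big)\;\Longrightarrow\;\vec f\equiv_k\vec\ell(\vec e).\tag{Unique}$$

Every expression in a derivation has width $k$. The quotient $\mathsf{Exp}_k(V)/{\equiv_k}$ is $k$-iterative, and derivable equations hold in all $k$-iterative algebras.

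### 4.1. Proof of soundness and completeness

Soundness holds because $\mathcal B_V$ is $k$-iterative. For completeness we must solve the minimal system of an expression within width $k$. This system is a quotient of a nested one, but we cannot assume that it is nested itself.

The plan is to cover it by overlapping parts, each the image of a smaller nested system. We solve the parts by induction and connect their solutions by one $k$-loop. Lemma 3.6 then shows that the solutions agree on the overlap.

Put $Q=\mathsf{Exp}_k(\emptyset)/{\equiv_k}$, so that every element of $Q$ is denoted by a closed expression. Fix a system $S$ over $\emptyset$. We say that $u\in Q^S$ *solves* $D\subseteq S$ if $u(p)=\delta p(u)$ for all $p\in D$.

**Definition 4.2.** A *cover* of $D\subseteq S$ consists of a $k$-nested system $B$ over a set $X$ with $|X|\le k$, a surjection $\pi\colon B\to D$, and a map $\lambda\colon X\to TS$, such that
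$$\delta(\pi v)=(\delta v)[\pi,\lambda]\qquad(v\in B).$$

Given a cover, choose $r\colon D\to B$ with $\pi r=\mathrm{id}$, and put $\hat B=B[\lambda[r]]$. By (N2), this is a nested system over $S\setminus D$. Its structure map $\hat\delta$ satisfies, for every $u\in Q^S$,
$$\hat\delta v(u\pi,u|_{S\setminus D})=\delta v(u\pi,\lambda(u))=\delta(\pi v)(u).\tag{2}$$

**Lemma 4.3.** *Suppose that $D$ has a cover.*

1. *If $u$ and $u'$ solve a set $P\subseteq D$ and agree outside $P$, then $u=u'$.*
2. *There are safe $d_p\in\mathsf{Exp}_k(S\setminus D)$, for $p\in D$, such that $u(p)=d_p(u|_{S\setminus D})$ whenever $u$ solves $D$.*

*Proof.* For the first part, (2) shows that $u\pi$ and $u'\pi$ satisfy the equations of $\hat B$ at the nodes of $\pi^{-1}P$, with the same parameters. They agree on the other nodes, and the common values there are denoted by closed expressions. So they are equal by Lemma 3.6.

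For the second part, let $s$ be the solution of $\hat B$ given by Lemma 3.6, and take $d_p=s_{rp}$. ∎

**Lemma 4.4.** *If $D$ has a cover, then every $c\in Q^{S\setminus D}$ extends to a map that solves $D$.*

*Proof.* We use induction on the construction of $B$. The empty case is trivial, so let $B=B'+\{v\}$ or $B=B'+C[w]$. Then $B'$ covers $D'=\pi B'$, and we may assume $D'\ne D$. Let $s(z)$ be the solution of $B'$ at $z\in Q^X$, and let $r\colon D'\to B'$ be a section of $\pi$.

We define $u(z)\in Q^S$ by safe expressions in $z$. Outside $D$ it is $c$, and on $D'$ it is $s(z)\circ r$. On $D\setminus D'$ there are two cases.

- In case (N1), put $u(z)(\pi v)=\delta v(s(z),z)$.
- In case (N2), the system $C$ with the map $w[\pi,\lambda]$ covers $L=\pi C$. Let $d_p$ be the expressions of Lemma 4.3 for $L$. For $p\in D\setminus D'\subseteq L$, put $u(z)(p)=d_p(u(z)|_{S\setminus L})$. The values on $S\setminus L$ have already been defined.

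The equations $z=\lambda(u(z))$ form a $k$-loop. Let $z$ be its solution, and put $u=u(z)$.

We first show that $u$ solves $D'$. Since $z=\lambda[r](s(z),u|_{S\setminus D'})$, the map $s(z)$ solves $\hat{B'}$ at $u|_{S\setminus D'}$. By induction, some $u^*$ solves $D'$ and agrees with $u$ outside $D'$. By (2), $u^*\pi$ solves $\hat{B'}$ at the same parameters, so $u^*\pi=s(z)$. Composing with $r$ gives $u^*=u$. Hence $u$ solves $D'$, and $s(z)=u\pi$ on $B'$.

In case (N1) we now have $u(\pi v)=\delta v(u\pi,\lambda(u))=\delta(\pi v)(u)$, as required.

In case (N2), induction gives a map $u'$ that solves $L$ and agrees with $u$ outside $L$. By Lemma 4.3(2), it also agrees with $u$ on $L\setminus D'$. So $u$ and $u'$ both solve $L\cap D'$ and agree outside it. By Lemma 4.3(1) they are equal. Therefore $u$ solves $D'\cup L=D$. ∎

**Theorem 4.5 (Soundness and completeness).** *For every $T$, $H$ and $k$, and all closed expressions $e,f$ of width $k$,*
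$$e\sim f\iff e\equiv_k f.$$

*Proof.* Suppose that $e\sim f$. Let $S$ be the image of $B=B_e+B_f$ in $\Omega_\emptyset$, with $\pi\colon B\to S$ the final homomorphism. The values of $e$ and $f$ in $\mathcal B_\emptyset$ are $\iota_e[\pi]$ and $\iota_f[\pi]$. These are therefore equal in $TS$.

The system $B$ covers $S$, with $X=\emptyset$. By Lemma 4.4, $S$ has a solution $u$ in $Q$. Then $u\pi$ solves $B$, and Lemma 3.5 gives, in $Q$,
$$e=\iota_e(u\pi)=\iota_e[\pi](u)=\iota_f[\pi](u)=\iota_f(u\pi)=f.\qquad∎$$

**Corollary 4.6.** *If $e,f\in\mathsf{Exp}_k(V)$ and $|V|=m$, then $e\sim f\iff e\equiv_{k+m}f$.*

*Proof.* Add the elements of $V$ to $\Sigma$ as constants. This replaces $T$ by $T(-+V)$ and $\mathcal B_\emptyset$ by $\mathcal B_V$. If $e\sim f$, then by Theorem 4.5 the equation $e=f$ holds in every $k$-iterative algebra for the larger signature.

The algebra $\mathsf{Exp}_{k+m}(V)/{\equiv_{k+m}}$ is one of these. Indeed, by induction, each $k$-loop with the new constants can be written as a $(k+m)$-loop without them. For each $v\in V$, add a variable $v'$ with the equation $v'=v$, and use $v'$ inside the $g_i$. ∎

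## 5. Non-deterministic, probabilistic and weighted stars

For the most common kinds of branching, width one needs no extra variables. The reason is that the presence of an exit reveals where a loop body ends.

**Theorem 5.1.** *Suppose that $H$ has no equations. Let $TX$ consist of the finite subsets of $X$, the finite multisets, the finitely supported distributions or subdistributions, or the finitely supported maps $X\to\mathbb R_{\ge0}$. Then, for all $e,f\in\mathsf{Exp}_1(V)$,*
$$e\sim f\iff e\equiv_1f.$$

*Proof.* As in Theorem 4.5, it suffices to prove the following claim.

> If $B$ is $1$-nested over $V$ and $\pi\colon B\to S$ is a surjective homomorphism, then $S$ has a solution in $\mathsf{Exp}_1(V)/{\equiv_1}$, with each variable denoting itself.

After one unfolding, the expressions of such a solution begin with guards. They solve $S$ in every $1$-iterative algebra. We prove the claim for all $V$ by induction on the depth of $B$.

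Elements of $TX$ are formal sums in which nothing cancels. A node *points to* the nodes and variables that occur in its sums. It is *live* if it has a path to a variable. The map $\pi$ preserves and reflects liveness.

A subset of a $1$-nested system that is closed under pointing is itself $1$-nested, over the variables it points to, and its depth is no greater. To see this, restrict each step of the construction, and drop $X'$ in (N2) if it is no longer used. So the set $S_0$ of nodes of $S$ that are not live has a cover. By Lemma 4.4 it is solved by closed expressions.

We solve the live components $K$ of $S$ from the bottom up. A component without a cycle is solved by its own equation. Otherwise, let $\tilde K$ be a bottom component of $\pi^{-1}K$, and consider the use of (N2) at which it becomes strongly connected with a cycle. This gives a system $C\supseteq\tilde K$ over $\{x\}$, of smaller depth, in which some node of $\tilde K$ points to $x$. The sum $\hat w\in T(B+V)$ that finally replaces $x$ contains a node of $\tilde K$.

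Let $C'$ consist of $\tilde K$ and the nodes that are not live in $C$. It is closed under pointing in $C$, because a successor of $\tilde K$ that reaches $x$ lies in $\tilde K$. Put $S'=\pi C'\subseteq K\cup S_0$ and $\rho=\hat w[\pi]$. Then
$$\delta(\pi v)=(\delta_Cv)[\pi][\rho/x]\qquad(v\in C').\tag{3}$$
Since $K$ is live, $\rho$ contains an element $y\notin K\cup S_0$.

In the numerical cases, $t\mapsto t[\rho/x]$ is injective on $T(S'+\{x\})$. The coefficient of $y$ determines that of $x$, and subtraction determines the others.

For finite subsets, this map is injective on those $t$ for which $x\in t$ implies $t\cap\rho=\emptyset$. We arrange this condition by deleting the nodes of $\pi^{-1}\rho$ from every sum of $C'$ that contains $x$. The deletion preserves (3). It also preserves nestedness and depth, by induction. In a step (N2) with variable $x'$, nothing changes unless $x\in w(x')$. In that case we delete from $w(x')$ and, inductively, from the inner sums that contain $x'$.

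In all cases, (3) now shows that $(\delta_Cv)[\pi]$ depends only on $\pi v$. It makes $S'$ a system over $\{x\}$ that is a quotient of $C'$. By induction this system has a solution $s(x)$. On $S'\cap S_0$ it agrees with the values already found, since both give solutions of the nested system $C'\setminus\tilde K$.

Finally, solve the $1$-loop $x=\rho(s(x)|_K,\dots)$, passing the variables and the values of lower components as parameters. At its solution, $s(x)|_K$ solves $K$ by (3). ∎

## 6. Guarded choice: the axioms of GKAT are incomplete

GKAT programs are built from actions and tests $\phi$ by sequencing $ef$, conditionals $e+_\phi f$ and while loops $e^{(\phi)}$. We identify a test with a set of *atoms*. Let $\mathrm{acc}(e)$ be the set of atoms on which $e$ terminates without performing an action. Provable equality $\equiv$ is the least congruence that contains Boolean equivalence and satisfies the following axioms [17].

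$$\begin{array}{lll}
e+_\phi e\equiv e & e+_\phi f\equiv f+_{\bar\phi}e & (e+_\phi f)+_\psi g\equiv e+_{\phi\psi}(f+_\psi g)\\
e+_\phi f\equiv \phi e+_\phi f & eg+_\phi fg\equiv(e+_\phi f)g & (ef)g\equiv e(fg)\\
0e\equiv0\equiv e0 & 1e\equiv e\equiv e1 & e^{(\phi)}\equiv ee^{(\phi)}+_\phi1\\
(e+_\psi1)^{(\phi)}\equiv(\psi e)^{(\phi)}
\end{array}$$
$$g\equiv eg+_\phi f\ \text{ and }\ \mathrm{acc}(e)=\emptyset\quad\Longrightarrow\quad g\equiv e^{(\phi)}f.$$

We give two bisimilar programs and a model of the axioms that separates them. The model is obtained from the automata of all programs by repeatedly gluing two solutions of the same program. The main work is to find a property that survives each gluing.

### 6.1. Automata of programs

In this section an *automaton* is a set of nodes, each labelled by an action. For each atom $\alpha$, a node $u$ has a successor $u\alpha$, which is a node, $\checkmark$ (accept) or $\bot$ (reject). We extend this notation to words. Homomorphisms preserve labels and successors.

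The automaton $A(e)$ has the occurrences of actions in $e$ as its nodes. It comes with an initial map $\iota_e$ from atoms to $A(e)\cup\{\checkmark,\bot\}$.

- For a test $\phi$, the initial map is $\checkmark$ on $\phi$ and $\bot$ elsewhere.
- An action has one node, which is initial and accepts every atom.
- For $e+_\phi f$, take the disjoint union and choose the initial map by cases.
- For $ef$, take the disjoint union, and replace each $\checkmark$ at $\alpha$ in $A(e)$ and in $\iota_e$ by $\iota_f(\alpha)$.
- For $e^{(\phi)}$, the initial map $\iota$ is $\checkmark$ outside $\phi$. On $\phi$ it is $\iota_e$ with $\checkmark$ changed to $\bot$. Each $\checkmark$ at $\alpha$ in $A(e)$ is replaced by $\iota(\alpha)$.

Let $A^\circ(e)$ be obtained by replacing all nodes that cannot reach $\checkmark$ by $\bot$. A *program automaton* is a finite disjoint union of automata $A^\circ(e)$.

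A *body* is a nonempty set $B$ consisting of the remaining nodes of a loop subexpression. Let $g^{(\phi)}$ be the innermost loop with this set of nodes. We write $\lambda_B(\alpha)$ for whatever finally replaces a $\checkmark$ at $\alpha$ in $A(g)$. We use only two properties of program automata.

- **(B1)** If $u\in B$ and $u\alpha\notin B\cup\{\bot\}$, then $u\alpha=\lambda_B(\alpha)$. In particular, if a node of $B$ accepts $\alpha$, then $\lambda_B(\alpha)=\checkmark$ and $B$ is closed under $\alpha$-edges.
- **(B2)** Every nonempty closed walk $\kappa$ lies in a least body $B(\kappa)$. It has an edge $(u,\alpha)$, called a *back edge*, such that $u\alpha=\lambda_{B'}(\alpha)$ for every body $B'$ with $u\in B'\subseteq B(\kappa)$.

Property (B1) is immediate from the construction. For (B2), note that the bodies containing a given node form a chain. The smallest subexpression whose automaton contains $\kappa$ is a loop $g^{(\phi)}$, and some edge $(u,\alpha)$ of $\kappa$ is still $\checkmark$ in $A(g)$. This edge is then $\checkmark$ in every subexpression of $g$ that contains $u$.

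### 6.2. The equation

We use three primitive tests, and name the eight atoms $a,b_0,b_1,c,d,\eta,\xi,\tau$. From now on $i\in\{0,1\}$ and $j=1-i$. The automaton $S$ below has fourteen nodes, each labelled by its own action. Atoms that are not listed are rejected.

| node | edges | accepts |
|---|---|---|
| $x$ | $c\mapsto z_0$ | |
| $t$ | $b_0\mapsto o_0,\ b_1\mapsto o_1$ | $c,d,\eta,\tau$ |
| $z_i$ | $c\mapsto z_j,\ d\mapsto h_i,\ \eta\mapsto y_i$ | |
| $h_i$ | $b_i\mapsto o_i$ | |
| $y_i$ | $b_i\mapsto o_i,\ c\mapsto z_j$ | $b_j$ |
| $o_i$ | $b_i\mapsto n_i$ | $a,c$ |
| $n_i$ | $a\mapsto m_i,\ b_i\mapsto o_i,\ d\mapsto h_j,\ \xi\mapsto x$ | $c$ |
| $m_i$ | $a\mapsto n_i,\ \xi\mapsto t,\ \tau\mapsto t$ | |

Let $\underline v$ be the action $v$ followed by the test consisting of all atoms in its row. For disjoint tests, $[\phi_1{:}\,e_1,\dots,\phi_n{:}\,e_n]$ runs $e_r$ if $\phi_r$ holds, and skips if none holds. We write $[\cdots]^*$ for the while loop with this body and guard $\phi_1+\dots+\phi_n$. Define

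$$\begin{array}{ll}
C_i=[c{:}\ \underline{z_i}\,[d{:}\,\underline{h_i},\ \eta{:}\,\underline{y_i}]] & Z_i=[c{:}\ \underline{z_j}\,C_i]^*\\
X_0=\underline x\,C_0Z_0 & X_1=\underline x\,Z_1\\
M_i=\underline{n_i}\,[a{:}\,\underline{m_i},\ \xi{:}\,X_i] & M_i'=\underline{n_i}\,[a{:}\ \underline{m_i}\,[\xi+\tau{:}\,\underline t],\ d{:}\,\underline{h_j}]\\
O_i=\underline{o_i}\,[b_i{:}\ M_i\,[a{:}\,M_i]^*] & O_i'=\underline{o_i}\,[b_i{:}\ M_i'\,[a{:}\,M_i']^*]\\
N_i=[b_i{:}\,O_i]^* & W=[b_0{:}\,O_0',\ b_1{:}\,O_1']^*\\
L_i=[d{:}\ \underline{h_i}\,N_i,\ \eta{:}\ \underline{y_i}\,Z_iN_i] & U=[\xi+\tau{:}\ \underline t\,W]\\
Y=N_1\,[d+\eta{:}\ L_0L_1]^* & R=[\xi{:}\ X_1YU]^*.
\end{array}$$

**Lemma 6.1.** *The programs $b_1WR$ and $b_1YUR$ are bisimilar.*

*Proof.* Let $q,q'$ map atoms to $S\cup\{\checkmark\}$. In $A(e)$ and $\iota_e$, replace each node by its label and each $\checkmark$ at $\alpha$ by $q(\alpha)$. Say that $e$ *takes $q$ to $q'$* if the successors then agree with those of $S$ and $\iota_e$ becomes $q'$. This relation composes from right to left. For a loop, one checks the body against $q'$.

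Listing only values other than $\checkmark$, put
$$q_x=\{\xi\mapsto x\},\qquad q_t=\{\xi,\tau\mapsto t\},\qquad q_i=q_t\cup\{d\mapsto h_i,\ \eta\mapsto y_i\}.$$
The following are read off from the table, in this order.

- If $q$ sends $d,\eta,b_i,b_j$ to $h_j,y_j,o_i,\checkmark$, then $Z_i$ takes $q$ to $q$ updated by $c\mapsto z_j$, and $X_i$ takes $q$ to the constant map $x$.
- $N_i$ takes $q_j$ to $q_j\cup\{b_i\mapsto o_i\}$. Its inner loop adds $a\mapsto n_i$.
- $L_i$ takes $q_j$ to $q_i$. So $Y$ takes $q_t$ to $q_0\cup\{b_1\mapsto o_1\}$.
- $W$ takes $q_x$ to $q_x\cup\{b_0\mapsto o_0,\ b_1\mapsto o_1\}$. So $U$ takes $q_x$ to $q_t$.
- $R$ takes the constant map $\checkmark$ to $q_x$.

Hence labelling is a homomorphism from the automaton of either program to $S$. Both programs start at $o_1$ on $b_1$ and reject all other atoms. ∎

### 6.3. An invariant of gluing

A *$v$-node* is a node bisimilar to the node $v$ of $S$. An *$o$-node* is an $o_0$- or $o_1$-node. In this subsection all automata are quotients of program automata, and bodies are mentioned only for program automata themselves.

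A closed walk is *critical* if it visits an $x$-node and a $t$-node.

**Lemma 6.2.**

1. *If a body $B$ contains an $x$-node and a $t$-node, then $\lambda_B(\alpha)=\checkmark$ for all $\alpha\ne\xi$.*
2. *In a program automaton, the back edges of a critical walk $\kappa$ are $\xi$-edges, and $B(\kappa)$ is closed under all edges.*
3. *Each component of a quotient has a node that every critical walk in the component enters by a $\xi$-edge.*

*Proof.* (1) We apply (B1) repeatedly. The $t$-node settles $c,d,\eta,\tau$. Following $c$- and $\eta$-edges from the $x$-node, we find a $y_0$-node and a $y_1$-node in $B$, which settle $b_1$ and $b_0$. So $B$ contains an $o$-node, which settles $a$.

(2) By (1), a back edge must carry $\xi$. So $\lambda_{B(\kappa)}(\xi)$ lies on $\kappa$, and no edge leaves $B(\kappa)$.

(3) By (2), critical walks in one component of a program automaton have the same least body $B$. They all enter $\lambda_B(\xi)$ by a $\xi$-edge. For a quotient, lift powers of the walks to one component, as in Section 2. ∎

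For an $x$-node $u$, let $\mathrm{cyc}(u)$ be the cycle reached from $u$ along $c$-edges. Such a cycle has *type $i$* if all $z_i$-nodes $v,v'$ on it satisfy
$$v\,d\,b_i=v\,\eta\,b_i\qquad\text{and}\qquad v\,\eta\,c\,\eta=v'\,c\,\eta.$$

**Lemma 6.3.** *In a program automaton, each such cycle $\kappa$ has a type $i$ for which, moreover, $vd$ and $v\eta$ lie in $B(\kappa)$ for all $z_i$-nodes $v$ on $\kappa$.*

*Proof.* Put $B=B(\kappa)$. By (B2), $\lambda_B(c)$ lies on $\kappa$. So $B$ is closed under $c$-edges and contains no $o$-node.

Choose $i$ such that $\lambda_B(\eta)$ is not a $y_i$-node. Then $v\eta\in B$, and so $\lambda_B(b_j)=\checkmark$. Hence $B$ has no $y_j$- or $h_j$-node, for its $b_j$-successor would be an $o$-node in $B$.

It follows that every $z_j$-node of $B$ has $\eta$-successor $\lambda_B(\eta)$ and $d$-successor $\lambda_B(d)$. The former fact gives the second equation. The latter shows that $\lambda_B(d)$ is an $h_j$-node, so $vd\in B$. Both sides of the first equation therefore equal $\lambda_B(b_i)$. ∎

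An *$i$-gadget* is a nonempty set of $o_i$-, $n_i$- and $m_i$-nodes that is closed under $a$- and $b_i$-edges and strongly connected by them. In a finite automaton, some word over $\{a,b_i\}$ leads every $o_i$-node to an $n_i$-node in a gadget: treat the $o_i$-nodes one after another. We call such a word *settling*.

We consider two properties of an $i$-gadget $G$.

- $(P_t)$ All $n_i$-nodes of $G$ have the same $\xi$-successor, and $u\,a\,\tau\,b_i\in G$ for some $n_i$-node $u\in G$.
- $(P_x)$ All $m_i$-nodes of $G$ have the same $\tau$-successor. Moreover, for some $n_i$-node $u\in G$, the cycle $\mathrm{cyc}(u\xi)$ has type $i$, and each $z_i$-node $v$ on it satisfies $v\,\eta\,b_i\in G$ and $v\,c\,d=u\,d$.

Homomorphisms map gadgets onto gadgets. They preserve types and both properties.

**Lemma 6.4.** *In a program automaton, the least body $B(G)$ containing a gadget $G$ has $t$-nodes or $x$-nodes, but not both. We say accordingly that $G$ is of* kind $t$ *or of* kind $x$. *A gadget of kind $t$ satisfies $(P_t)$, and one of kind $x$ satisfies $(P_x)$.*

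*Proof.* Put $B=B(G)$. By (B2), $\lambda_B(a)$ or $\lambda_B(b_i)$ is a node. So Lemma 6.2(1) shows that $B$ cannot have both. If it had neither, $\lambda_B(\xi)$ would be both an $x$-node and a $t$-node.

Choose a cycle of $a$-edges in $G$ and an $n_i$-node $u$ on it. Let $B'\subseteq B$ be its least body, and write $\lambda'=\lambda_{B'}$. Since $\lambda'(a)$ is a node, $B'$ has no $o$-node. Thus $\lambda'(b_i)=ub_i\in G$.

Suppose that $B$ has no $x$-node. Then all $n_i$-nodes of $G$ have $\xi$-successor $\lambda_B(\xi)$. Also $\lambda'(\xi)=u\xi$, so the $t$-node $ua\xi$ lies in $B'$. Hence $\lambda'(\tau)=\checkmark$ and $ua\tau\in B'$. Therefore $ua\tau b_i=\lambda'(b_i)\in G$.

Suppose that $B$ has no $t$-node. Then all $m_i$-nodes of $G$ have $\tau$-successor $\lambda_B(\tau)$. Also $\lambda'(\xi)=ua\xi$, so $u\xi\in B'$. Since $u$ accepts $c$, the cycle $\mathrm{cyc}(u\xi)$ and its least body lie in $B'$.

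As $\lambda'(b_i)\neq\checkmark$, there is no $y_j$-node in $B'$. So the index given by Lemma 6.3 is $i$. For a $z_i$-node $v$ on the cycle we get $v\eta\in B'$. Hence $v\eta b_i=\lambda'(b_i)\in G$ and $\lambda'(b_j)=\checkmark$. Then $B'$ has no $h_j$-node, and so $vcd=\lambda'(d)=ud$. ∎

A gadget is *double* if it has both properties. It then has a common $\xi$-successor $x(G)$ of its $n_i$-nodes and a common $\tau$-successor $t(G)$ of its $m_i$-nodes. By $(P_t)$ we have $t(G)b_i\in G$. By $(P_x)$, a word in $c^*\eta b_i$ leads from $x(G)$ into $G$. So there is a critical walk $\kappa_G$ through $G$ whose only $\xi$-edge enters $x(G)$. Lemma 6.2(3) now gives:
$$\text{every critical walk in the component of }G\text{ enters }x(G)\text{ by a }\xi\text{-edge.}\tag{4}$$

Given a quotient map $\pi\colon E\to A$ from a program automaton, a gadget of $A$ is *mixed* if it is the image of a gadget of each kind. Mixed gadgets are double.

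**Lemma 6.5.** *Let $G$ be a double $i$-gadget of $A$ such that $\mathrm{cyc}(x(G))$ also has type $j$. Then the component of $G$ contains a mixed $j$-gadget.*

*Proof.* Take $u$ and $v$ as in $(P_x)$, and put $w_i=v\eta$ and $w_j=vc\eta$. Type $i$ gives $w_ic\eta=w_j$. Type $j$, applied to $vc$ and the predecessor of $v$ on the cycle, gives $w_jc\eta=w_i$ and $w_jb_j=vcdb_j$. So by $(P_x)$,
$$w_ib_i\in G\qquad\text{and}\qquad w_jb_j=udb_j.$$
Let $\omega$ be a settling word for the $o_j$-nodes of $E$, and let $G'$ be the gadget containing $w_jb_j\omega$. We show that $G'$ is mixed.

*A preimage of kind $x$.* Lift a power of the closed walk $c\eta c\eta$ at $w_j$ to a closed walk in $E$. Let $\tilde w_i,\tilde w_j$ be nodes on it over $w_i,w_j$, and let $B$ be its least body.

These two nodes give $\lambda_B(b_0)=\lambda_B(b_1)=\checkmark$. So $B$ contains an $o$-node, and $\lambda_B(a)=\lambda_B(c)=\checkmark$. The back edge must therefore carry $\eta$. Hence $B$ is closed under $a,b_0,b_1,c,\eta$ and has no $t$-node. The gadget of $\tilde n=\tilde w_jb_j\omega$ lies in $B$, so it is of kind $x$. It maps onto $G'$.

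*A preimage of kind $t$.* Since $\lambda_B(\xi)=\tilde na\xi$ is a $t$-node, we have $\tilde n\xi\in B$. So the nodes $\tilde n\,\xi c\eta b_0b_0a$ and $\tilde w_ib_ib_ia$ lie in $B$, and both have $\tau$-successor $\lambda_B(\tau)$. The second maps into $G$, so $\pi\lambda_B(\tau)=t(G)$. Consequently the word
$$d\,b_j\,\omega\;\xi\,c\,\eta\,b_0\,b_0\,a\,\tau\,b_i$$
leads from $u$ through $G'$ and back into $G$. Complete it inside $G$ to a closed walk. This shows that $G'$ lies in the component of $G$.

The walk is critical, and its only $\xi$-edge comes directly after $\omega$. Lift a power of it to a closed walk $\tilde\kappa$ in $E$. By Lemma 6.2(2), a back edge of $\tilde\kappa$ is a $\xi$-edge. It therefore leads from a gadget $\tilde G$ over $G'$ to an $x$-node. The same lemma gives $B(\tilde G)\subseteq B(\tilde\kappa)$.

By (B2), $\lambda_{B(\tilde G)}(\xi)$ is an $x$-node. So the $\xi$-successors of the $m_j$-nodes of $\tilde G$ lie in $B(\tilde G)$, and $\tilde G$ is of kind $t$. ∎

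Call $A$ *good* if no component contains both a double $0$-gadget and a double $1$-gadget.

**Lemma 6.6.**

1. *If $A$ is good and $G$ is a double $i$-gadget, then $\mathrm{cyc}(x(G))$ does not have type $j$.*
2. *If $A$ is not good, some component contains a mixed $0$-gadget and a mixed $1$-gadget.*
3. *Program automata are good.*

*Proof.* Part (1) is immediate from Lemma 6.5. For (2), let $G_0,G_1$ be double gadgets of the two indices in one component. Applying (4) for $G_0$ to $\kappa_{G_1}$ gives $x(G_0)=x(G_1)$. The cycle of this node has both types, so Lemma 6.5 applies to both gadgets. For (3), take $\pi$ to be the identity. Then no gadget is mixed. ∎

**Lemma 6.7 (Gluing).** *Let $A$ be a good quotient of a program automaton $E$, and let $\sigma_0,\sigma_1\colon F\to A$ be homomorphisms from a program automaton. Let $J$ be a component of $F$ such that $\sigma_0=\sigma_1$ on all nodes outside $J$ that are reachable from $J$. Then identifying $\sigma_0v$ with $\sigma_1v$, for all $v\in J$, gives a good quotient $A'$.*

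*Proof.* The hypothesis on $J$ makes the generated equivalence compatible with successors. Suppose that $A'$ is not good. By Lemma 6.6(2), one of its components contains mixed gadgets $G_0'$ and $G_1'$ of indices $0$ and $1$.

*Each $G_i'$ is the image of a double gadget $G_i$ of $A$.* There are gadgets of $A$ over $G_i'$, one with $(P_t)$ and one with $(P_x)$. Choose $o_i$-nodes in them that have the same image in $A'$. These are joined by a chain of pairs $\{\sigma_0v,\sigma_1v\}$. Apply a settling word for $F$ to the whole chain.

We obtain a chain of gadgets over $G_i'$ in which neighbours are images of a single gadget of $F$. By Lemma 6.4, neighbours share $(P_t)$ or share $(P_x)$. The first has $(P_t)$ and the last has $(P_x)$, so one of them is double.

*The components of $G_0$ and $G_1$.* Call them $K_0$ and $K_1$. They are distinct, because $A$ is good. Suppose that $K_i$ does not meet $\sigma_0J\cup\sigma_1J$. Then no node of $K_i$ is identified with another node. A closed walk in $A'$ from $G_i'$ through $G_j'$ lifts to a closed walk in $K_i$, which must then visit $G_j$ itself. This is impossible.

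So both components meet $\sigma_0J\cup\sigma_1J$. Each of these two images lies in a single component. After exchanging $\sigma_0$ and $\sigma_1$ if necessary, we have $\sigma_0J\subseteq K_0$ and $\sigma_1J\subseteq K_1$.

*The contradiction.* Choose $i$ such that $K_i$ is not reachable from $K_j$. A path from $J$ whose $\sigma_i$-image stays in $K_i$ cannot leave $J$, for otherwise its $\sigma_j$-image would lead from $K_j$ to $K_i$. Hence a power of $\kappa_{G_i}$ lifts along $\sigma_i$ to a closed walk in $J$.

The $\sigma_j$-image of this walk is a critical walk in $K_j$. By (4), it enters $x(G_j)$ by a $\xi$-edge. The target $v\in J$ of the corresponding edge satisfies $\sigma_0v=x(G_0)$ and $\sigma_1v=x(G_1)$. By Lemma 6.3, $\mathrm{cyc}(v)$ has some type $r$. Then so does $\mathrm{cyc}(x(G_{1-r}))$, contrary to Lemma 6.6(1). ∎

### 6.4. A separating model

**Theorem 6.8.** *The programs $b_1WR$ and $b_1YUR$ are bisimilar, and hence have the same language of guarded strings, but*
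$$b_1WR\not\equiv b_1YUR.$$

*Proof.* Bisimilarity is Lemma 6.1.

*The automaton $\mathcal A$.* Let $\mathcal E$ be the disjoint union of the countably many automata $A^\circ(e)$. List all pairs of maps $\sigma_0,\sigma_1\colon A^\circ(e)\to\mathcal E$, for all $e$, so that each pair occurs infinitely often. Go through the list, keeping a current quotient of $\mathcal E$. When the two maps induce distinct homomorphisms into it, glue along a lowest component on which they differ.

Each finite stage involves only finitely many summands. On any finite union of summands that includes these, it is a good quotient, by Lemmas 6.6(3) and 6.7.

Let $\mathcal A$ be the limit. Two homomorphisms $A^\circ(e)\to\mathcal A$ are already homomorphisms at some finite stage. Each later visit to the pair reduces the number of nodes on which they differ. So each $A^\circ(e)$ has exactly one homomorphism into $\mathcal A$.

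*The action of programs.* A *continuation* is a map $q$ from atoms to $\mathcal A\cup\{\checkmark,\bot\}$. A *solution of $e$ at $q$* is a map $s\colon A(e)\to\mathcal A\cup\{\bot\}$ such that $s(u)$ is $\bot$ or has the label of $u$, and
$$s(u)\alpha=s(u\alpha).$$
Here $\bot\alpha=s(\bot)=\bot$, and $s(\checkmark)$ at $\alpha$ is read as $q(\alpha)$. When the solution is unique, put $e\cdot q=s\circ\iota_e$, with the same conventions.

Every node of $\mathcal A$ can reach $\checkmark$. So a solution at the constant continuation $\checkmark$ sends to $\bot$ exactly the nodes that cannot reach $\checkmark$. It is thus the same as a homomorphism $A^\circ(e)\to\mathcal A$, and there is exactly one.

Let $\mathcal K$ be the set of all continuations $f\cdot\checkmark$. Solutions of $e$ at $f\cdot\checkmark$ correspond to solutions of $ef$ at $\checkmark$. Hence $e\cdot q$ is defined and lies in $\mathcal K$ for all $q\in\mathcal K$. The construction of $A(e)$ gives three facts.

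1. $\phi\cdot q$ is $q$ on $\phi$ and $\bot$ elsewhere. Next, $(e+_\phi f)\cdot q$ is $e\cdot q$ on $\phi$ and $f\cdot q$ elsewhere. Finally, $(ef)\cdot q=e\cdot(f\cdot q)$.
2. $\mathrm{acc}(e)$ is the set of atoms at which $e\cdot\checkmark$ is $\checkmark$. On these atoms, $e\cdot q=q$.
3. $e^{(\phi)}\cdot q$ is the only $r\in\mathcal K$ that equals $q$ outside $\phi$, equals $\bot$ on $\phi\cap\mathrm{acc}(e)$, and equals $e\cdot r$ on $\phi\setminus\mathrm{acc}(e)$.

For the third, the solution of $e^{(\phi)}$ at $q$ is a solution of $e$ at $e^{(\phi)}\cdot q$, so this continuation satisfies the conditions. Conversely, if $r$ satisfies them, then the solution of $e$ at $r$ is a solution of $e^{(\phi)}$ at $q$, with initial value $r$.

By these facts, having the same action on $\mathcal K$ is a congruence on programs. It satisfies $e0\equiv0$, because the constant map $\bot$ is a solution at $\bot$. The other axioms without loops follow from fact 1. Unrolling follows from facts 2 and 3. The programs $(e+_\psi1)^{(\phi)}$ and $(\psi e)^{(\phi)}$ impose the same conditions in fact 3. The fixed point rule is the uniqueness in fact 3. So provably equal programs act equally.

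*Separation.* Suppose that $b_1WR\equiv b_1YUR$. Their initial nodes $u$ and $u'$ are then identified in $\mathcal A$, and hence in a good quotient $A$ at some finite stage.

Consider only edges labelled $a,b_0,b_1,d$. Along these, $u$ stays among the nodes of the displayed $W$, which has no $x$-node. Likewise, $u'$ stays among the nodes of the two loops forming the displayed $Y$, which have no $t$-node. So the gadgets reached from $u$ are of kind $t$, and those reached from $u'$ are of kind $x$.

Follow these edges from the common image of $u$ and $u'$ into a bottom component of the subgraph of $A$ that they form. For either $i$, continue to an $o_i$-node and apply a word that is settling for the automata of both programs. We arrive in a mixed $i$-gadget. So one component of $A$ contains double gadgets of both indices, a contradiction. ∎

Now take $\Sigma=\{0\}\cup\{+_\phi\}_\phi$, so that $TX=(X+1)^{\mathrm{At}}$, and let the guards be the actions.

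**Corollary 6.9.** *There are $e,f\in\mathsf{Exp}_1(\{v\})$ with $e\equiv_2f$ but $e\not\equiv_1f$.*

*Proof.* The set $\mathcal K$ is an algebra, and it is $1$-iterative. Indeed, by induction, every expression in one variable acts as a program. A $1$-loop then reads $r=(g\cdot r)+_\phi q$ with $\mathrm{acc}(g)=\emptyset$, and its only solution is $g^{(\phi)}\cdot q$.

After distributing $L_1$ over the two cases of $L_0$, every branch of every loop in Section 6.2 begins with an action. So the two programs of Theorem 6.8 are expressions of width one in one variable. They differ in $\mathcal K$. They are provably equal in width two by Lemma 6.1 and Corollary 4.6. ∎

## 7. Discussion

We have shown that completeness holds at each width separately for closed expressions, with no assumption on the functor beyond finitarity. For open expressions the answer depends on the branching.

The general calculi of [16, 15, 11, 14] place no bound on the variables in a derivation. The case $k=\infty$ of Theorem 4.5 belongs to that line of work, as does Theorem 3.7; see also [4]. The finite widths are what is new. We cover the functors of [16] through their presentations. We make no claim about bounded width for its syntax with $\oplus$, in which sums distribute over guards. Our $k$-iterative algebras are a restricted form of iterative algebras [2]. Counting variables is a familiar way to classify $\mu$-terms [3].

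In width one, Fokkink [5] proved completeness for non-deterministic loops without exits. Grabmayer and Fokkink [7] treated $1$-free star expressions, and Grabmayer [6] treated Milner's full system. The case $T=\mathcal P_\omega$ of Theorem 5.1 is Grabmayer's theorem in the notation of loops, and we claim only a different proof of it.

The strategy of solving the minimal system is taken from [7]. The use of unique solutions to identify duplicated states that cannot be collapsed is due to [6]. Lemma 4.4 replaces the graph transformations of these papers by an induction on overlapping parts, in the manner of Schwarz's alternating method.

Kappé, Schmid and Silva [9] proved completeness for skip-free GKAT. Kappé and Schmid [8] extended this to skip-free star expressions over a class of theories that includes probabilistic ones. Theorem 5.1 removes the skip-free restriction for probabilistic and weighted loops. Theorem 6.8 shows that it cannot be removed for all theories. It thus answers negatively the general question on star fragments raised in [14].

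Completeness of GKAT was conjectured in [17] and pursued in [13, 19]. The axioms become complete when one adds uniqueness of solutions for systems with any number of unknowns [17, 13]. By Theorem 6.8, this uniqueness axiom does not follow from the others, with or without $e0\equiv0$. A complete calculus for an extension of GKAT with goto and other non-local control is given in [18]. Corollary 4.6 shows that, for bisimilarity of while programs, one extra loop variable is enough.

Two questions remain open. Can $k+m$ be replaced by $k+1$ in Corollary 4.6? And which theories of branching need no extra variable at all?
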